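\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Pn}{\mathcal P_n}
\newcommand{\mD}{\mathcal D}
\newcommand{\mC}{\mathcal C}
\newcommand{\mm}{\mathsf m}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\vep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\adj}{\leftrightarrow}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\bv}{\mathbf v}

\begin{document}

\title[A short proof of the stable and Fr\'echet limit theorem]
{A short proof of the stable and Fr\'echet limit theorem for subgraph counts in the hyperbolic random geometric graph}
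\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60D05, 60F17. Secondary 60G52, 60G70.}
\keywords{hyperbolic random geometric graph, stable limit theorem, star shape counts, clique counts, Efron--Stein inequality}

\begin{abstract}
Hirsch, Owada and Tong obtained joint functional limit theorems for sums and maxima of star shape counts and clique counts in the hyperbolic random geometric graph. We derive these theorems, and their application to the clustering coefficient, from one comparison with i.i.d.~Pareto variables. The comparison requires only a moment bound and a weak law of large numbers at a single vertex. It also shows that the statement for stars with one leaf is incorrect, and gives the correct limit in that case.
\end{abstract}

\maketitle

\section{Introduction}

The hyperbolic random geometric graph of Krioukov et al.~\cite{KPKVB} is a standard model for networks that combine clustering with power-law degrees. We use its $d$-dimensional version from \cite{OY,HOT}. Fix $d\ge2$ and $\al>1/2$, let $d_H$ be the metric of curvature $-1$ on the Poincar\'e ball with origin $o$, and put
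$$
R_n:=\frac2{d-1}\log n,\qquad I(\rho):=\int_0^\rho\sinh^{d-1}(\al s)\dif s .
$$
Let $X_1,X_2,\dots$ be i.i.d.~points of $B(o,R_n)$ with $\P(d_H(o,X_1)\le\rho)=I(\rho)/I(R_n)$, whose directions are uniform on the unit sphere of $\R^d$ and independent of the radii. With an independent Poisson variable $N=N_n$ of mean $n$, the vertex set is the Poisson process $\Pn:=\{X_1,\dots,X_N\}$. Points $x,y$ are adjacent, written $x\adj y$, if $0<d_H(x,y)\le R_n$. In particular, no vertex is its own neighbor.

For large $\al$, tree counts in this graph have Gaussian fluctuations \cite{OY}. For small $\al$, a few vertices near $o$ dominate. Hirsch, Owada and Tong \cite{HOT} showed that the partial sums and maxima of star shape counts and clique counts then converge jointly to a stable L\'evy process and an extremal process. Their proof builds on work of Hirsch and Owada \cite{HO} for the age-dependent random connection model. It establishes uniform moment asymptotics, proves point process convergence for the conditional means, and removes the conditioning by estimating covariances between counts at different vertices. Stars and cliques are treated separately, each with several radial cutoffs.

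The purpose of this paper is to give a shorter proof. Our starting point is that deleting a vertex changes a total subgraph count by the number of copies containing that vertex. An Efron--Stein inequality for a function that is quadratic near zero and linear at infinity therefore bounds the fluctuations of the total by an integral over \emph{one} vertex. Dominated convergence handles this integral, so that no rates, uniform asymptotics or covariances are needed. The functional statement follows because the vertices are labelled in uniformly random order.

One case of \cite[Theorem 2.1]{HOT} cannot be proved as stated. For $k=2$, that is, for the sum of the degrees, the limit is $S_{2\al}(t)+tS_{2\al}(1)$ and not $S_{2\al}(t)$; see Remark \ref{r:k2}. All other cases of \cite[Theorems 2.1, 3.1 and 4.1]{HOT} are proved below with the same parameter ranges, constants and limits.

Several ingredients come from earlier work. Approximating a count by a function of the radius of its root is the strategy of \cite{HO,HOT}. The same papers observed that a clique is typically attached to a hub as soon as its outermost vertex is, and our calculation of the clique constant uses this idea. Exchangeability enters \cite{HOT} through an inequality of Pruss \cite{Pruss}. The description by vertex weights is that of geometric inhomogeneous random graphs \cite{BKL}. Our Efron--Stein inequality is of von Bahr--Esseen type \cite{vBE,Pinelis}; see \cite{Trauthwein} for a related inequality on Poisson space. What is new is the reduction to one vertex in Proposition \ref{p:comparison}, together with the short estimates that suffice to apply it.

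Section \ref{sec:star} treats star shapes and contains the comparison. Sections \ref{sec:clique} and \ref{sec:cc} apply it to cliques and to the clustering coefficient. The Appendix proves the connection rule and three elementary inequalities. Beyond textbook facts, such as the Mecke formula and the Poincar\'e inequality \cite{LP}, we use only the classical limit theorem \eqref{e:iid} for i.i.d.~variables.

We close with notation. Put $\beta:=2\al>1$, and let $\mm_\ga(\mathrm dv):=\ga v^{-\ga-1}\dif v$ on $(0,\infty)$. The intensity measure of $\Pn$ is $\lambda$. A point $x\ne o$ has direction $\theta_x$ and \emph{weight}
$$
w_x:=\Big(\frac{I(R_n)}{I(d_H(o,x))}\Big)^{1/\beta},
$$
so heavier points are closer to $o$. The weights $W_i:=w_{X_i}$ are exactly Pareto for every $n$, with $\P(W_1>v)=v^{-\beta}$ for $v\ge1$. A \emph{hub} is a deterministic sequence $x=x_n$ with $w_x\to\infty$ and $w_x=o(n)$. We write $\xi_{d-1}$ for the volume of the unit ball of $\R^{d-1}$, $s_{d-1}$ for the area of the unit sphere of $\R^d$, and $c_d:=2^{d-1}\xi_{d-1}/s_{d-1}$. Falling factorials are denoted by $(j)_r$, and $L^p$ norms by $\|\cdot\|_p$. Constants $C$ depend neither on $n$ nor on the points involved. Processes converge in Skorokhod's $J_1$ topology on $D([0,1],\R^2)$.

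\section{Star shape counts}\label{sec:star}

Let $\deg x$ be the number of neighbors of $x$ in $\Pn$. For $k\ge2$, the number of labelled stars with center $x$ and $k-1$ leaves is
$$
\mD_{k,n}(x):=(\deg x)_{k-1}.
$$
The normalization is $a_{k,n}:=B_{k,\al}n^{(k-1)/(2\al)}$, where $B_{k,\al}:=B_\al^{k-1}$ and
$$
B_\al:=\frac{c_d\,\beta}{\beta-1}=\frac{2^d\al}{(d-1)(2\al-1)\int_0^\pi\sin^{d-2}t\dif t}.
$$
To describe the limits, let $\sum_\ell\delta_{(t_\ell,j_\ell)}$ be a Poisson process on $[0,1]\times(0,\infty)$ with intensity $\mathsf{Leb}\otimes\mm_\ga$. Define the extremal Fr\'echet process $Y_\ga(t):=\bigvee_{t_\ell\le t}j_\ell$. For $\ga<1$, define the stable subordinator $\widetilde S_\ga(t):=\sum_{t_\ell\le t}j_\ell$. For $1<\ga<2$, define the zero-mean stable L\'evy process
$$
S_\ga(t):=\lim_{\vep\downarrow0}\Big(\sum_{t_\ell\le t}j_\ell\one\{j_\ell>\vep\}-t\int_\vep^\infty v\,\mm_\ga(\mathrm dv)\Big).
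$$

\begin{theorem}\label{t:star}
Let $\ga:=2\al/(k-1)$.

\noindent $(i)$ If $\frac12(k-1)<\al<k-1$, then
$$
\frac1{a_{k,n}}\bigg(\sum_{i=1}^{[Nt]}\mD_{k,n}(X_i)-[Nt]\,\E[\mD_{k,n}(X_1)],\ \bigvee_{i=1}^{[Nt]}\mD_{k,n}(X_i)\bigg)_{t\in[0,1]}
$$
converges weakly to $(S_\ga,Y_\ga)$ when $k\ge3$, and to $\big(S_\ga(t)+tS_\ga(1),Y_\ga(t)\big)_{t\in[0,1]}$ when $k=2$.

\noindent $(ii)$ If $\frac12<\al<\frac12(k-1)$, then
$$
\frac1{a_{k,n}}\bigg(\sum_{i=1}^{[Nt]}\mD_{k,n}(X_i),\ \bigvee_{i=1}^{[Nt]}\mD_{k,n}(X_i)\bigg)_{t\in[0,1]}\Rightarrow(\widetilde S_\ga,Y_\ga).
$$
\end{theorem}

\begin{remark}
In \cite{HOT} the limits are specified by hybrid characteristic--distribution functions, which we recover as follows. The exponential formula for Poisson processes gives
$$
G(z):=\E\big[e^{ivS_\ga(t)}\one\{Y_\ga(t)\le z\}\big]=g(v,z)^te^{-tz^{-\ga}},
$$
where $\log g(v,z):=\int_0^\infty\big((e^{ivu}-1)\one\{u<z\}-ivu\big)\mm_\ga(\mathrm du)$. Since $G(0+)=0$ and $\mathrm dG(z)=te^{ivz}G(z)\,\mm_\ga(\mathrm dz)$, we get
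$$
G(z)=t\int_0^ze^{ivy}g(v,y)^te^{-ty^{-\ga}}\mm_\ga(\mathrm dy),
$$
as in \cite{HOT}. For $\widetilde S_\ga$, delete the term $-ivu$.
\end{remark}

\begin{remark}\label{r:k2}
For $k=2$, \cite[Theorem 2.1]{HOT} asserts the limit $S_\ga(1)$ at $t=1$, whereas the limit is $2S_\ga(1)$. A vertex of large degree $D$ contributes $D$ to its own summand and $1$ to each of $D$ other summands. The second contribution is lost in \cite[Lemma 5.5]{HOT}, where the covariance is estimated only for common neighbors that are lighter than both centers. The asserted limit does hold if each vertex counts only its lighter neighbors; this is the case $m=2$ of Theorem \ref{t:clique}.
\end{remark}

Proposition \ref{p:star} collects the estimates at a single vertex. Proposition \ref{p:comparison} turns such estimates into an approximation by i.i.d.~sums, and Section \ref{sec:proofstar} concludes.

\subsection{Moments}

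Let $p_n(w,v)$ be the probability that two points with weights $w,v$ and independent uniform directions are adjacent. By Lemma \ref{l:geometry},
\begin{equation}\label{e:p}
p_n(w,v)\le C\frac{wv}n\quad\text{always},\qquad p_n(w,v)\sim c_d\frac{wv}n\quad\text{if }wv=o(n).
\end{equation}
Hence, for every measurable $g\ge0$,
\begin{equation}\label{e:nbr}
\int_{y\adj x}g(w_y)\,\lambda(\mathrm dy)=n\int_1^\infty g(v)p_n(w_x,v)\,\mm_\beta(\mathrm dv)\le Cw_x\int_1^\infty g(v)v^{-\beta}\dif v .
\end{equation}
We often use that a Poisson variable with mean at most $Ch$, where $h\ge1$, has $L^s$ norm at most $C_sh$ for each $s\ge1$.

\begin{proposition}\label{p:star}
Put $r:=k-1$.

\noindent $(i)$ For each $s\ge1$ we have $\|\mD_{k,n}(x)\|_s\le C_sw_x^r$. For every hub, $\mD_{k,n}(x)/w_x^r\to B_{k,\al}$ in probability.

\noindent $(ii)$ Let $L(x)$ be the number of labelled stars in $\Pn\cup\{x\}$ that have $x$ as one of their $r$ leaves. If $r<\beta<2r$, there is $p\in(\beta/r,2)$ with $\|L(x)\|_p\le Cw_x$.
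\end{proposition}

\begin{proof}
$(i)$ The variable $\deg x$ is Poisson, and its mean is at most $Cw_x$ by \eqref{e:nbr}. For a hub, \eqref{e:p} and dominated convergence give
$$
\frac{\E[\deg x]}{w_x}\to c_d\int_1^\infty v\,\mm_\beta(\mathrm dv)=B_\al.
$$
Thus $\deg x/w_x\to B_\al$ in probability, and both claims follow.

$(ii)$ Since $(r-1)\beta/r<\beta-1$, we can choose $p\in(\beta/r,2)$ with $(r-1)p<\beta-1$. We have
$$
L(x)\le r\sum_{y\in\Pn,\ y\adj x}(\deg y)^{r-1}.
$$
Apply Lemma \ref{l:local} with $h(y)=w_y$ and $j=r-1$. Both integrals in that lemma are at most $Cw_x$ by \eqref{e:nbr}.
\end{proof}

\subsection{Comparison with i.i.d.~sums}

Fix $q\ge1$, and for each $n$ let $f_n$ be a measurable, rotation invariant, $\{0,1\}$-valued function of $q+1$ points. A \emph{copy} is a tuple $(x_0,\dots,x_q)$ of distinct points on which $f_n=1$, and $x_0$ is its \emph{root}. Among the copies in $\Pn\cup\{x\}$, let $F(x)$ count those rooted at $x$, and let $K(x)$ count those containing $x$. Thus $F\le K$.

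\begin{proposition}\label{p:comparison}
Let $r,c>0$, and put $\ga:=\beta/r$, $a_n:=cn^{1/\ga}$ and $V_i:=cW_i^r$. Suppose that $F(x)/w_x^r\to c$ in probability for every hub.

\noindent $(i)$ Let $1<\ga<2$. Suppose that $\|K(x)\|_p\le Cw_x^r$ for some $p\in(\ga,2)$, and that there is a constant $\chi$ such that $K(x)/w_x^r\to\chi c$ in probability for every hub. Then $\max_{i\le N}|F(X_i)-V_i|=o_\P(a_n)$ and, uniformly in $j\le N$,
\begin{equation}\label{e:comparison}
\sum_{i=1}^j\big(F(X_i)-\E[F(X_1)]\big)=\sum_{i=1}^j(V_i-\E V_1)+(\chi-1)\frac jN\sum_{i=1}^N(V_i-\E V_1)+o_\P(a_n).
\end{equation}

\noindent $(ii)$ Let $\ga<1$ and suppose that $\E[F(x)]\le Cw_x^r$. Then $\sum_{i\le N}|F(X_i)-V_i|=o_\P(a_n)$.
\end{proposition}

\begin{proof}
Let $x_z$ be a point of weight $zn^{1/\beta}$. For fixed $z>0$ it is a hub, and $cw_{x_z}^r=z^ra_n$. If $Z(x)=Z(x,\Pn\setminus\{x\})\ge0$ is rotation invariant and $\psi\ge0$, the Mecke formula reads
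\begin{equation}\label{e:mecke}
\E\sum_{i=1}^N\psi\big(Z(X_i)/a_n\big)=\int_{n^{-1/\beta}}^\infty\E\,\psi\big(Z(x_z)/a_n\big)\,\mm_\beta(\mathrm dz).
\end{equation}

\noindent\underline{\emph{Proof of $(ii)$}}: Take $Z(x):=|F(x)-cw_x^r|$ and $\psi(s):=s\wedge1$. The integrand in \eqref{e:mecke} tends to $0$ for each $z$. It is at most $C(z^r\wedge1)$, which is $\mm_\beta$-integrable because $r>\beta$. So \eqref{e:mecke} tends to $0$, and this implies $(ii)$.

\medskip
\noindent\underline{\emph{Proof of $(i)$}}: Take $Z(x):=|F(x)-cw_x^r|+|K(x)-\chi cw_x^r|$, and for $\psi$ take
\begin{equation}\label{e:phi}
\phi(s):=\begin{cases}s^2,&|s|\le1,\\ 2|s|-1,&|s|>1.\end{cases}
\end{equation}
For each $z$, the variable $Z(x_z)/a_n$ tends to $0$ in probability and has $L^p$ norm at most $Cz^r$. It therefore tends to $0$ in $L^1$. Since $\phi(s)\le2(|s|\wedge|s|^p)$, the integrand in \eqref{e:mecke} tends to $0$ and is at most $C(z^r\wedge z^{rp})$. This bound is $\mm_\beta$-integrable because $r<\beta<rp$. We conclude that
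\begin{equation}\label{e:key}
\E\sum_{i=1}^N\phi\big(Z(X_i)/a_n\big)\to0 .
\end{equation}
We now use \eqref{e:key} twice, and then adjust the centering.

\emph{Partial sums.} Put $\eta_i:=F(X_i)-V_i$. Because $\phi(s)=s^2$ whenever $\phi(s)\le1$, \eqref{e:key} gives $\sum_{i\le N}\eta_i^2=o_\P(a_n^2)$. This proves the claim about the maximum. Given the unordered set $\Pn$, the sequence $\eta_1,\dots,\eta_N$ is a uniformly random ordering of fixed numbers. Lemma \ref{l:bridge} and the conditional Markov inequality thus yield, uniformly in $j\le N$,
\begin{equation}\label{e:bridge}
\sum_{i=1}^j\eta_i=\frac jN\sum_{i=1}^N\eta_i+o_\P(a_n).
\end{equation}

\emph{The total.} Let $T:=\sum_{i\le N}(F(X_i)-\chi V_i)$. Deleting $X_i$ from $\Pn$ lowers $T$ by $K(X_i)-\chi V_i$, whose modulus is at most $Z(X_i)$. Apply Lemma \ref{l:ES} to $T/a_n$ conditionally on $N$, and take expectations. By \eqref{e:key}, we obtain $T=\E[T\mid N]+o_\P(a_n)$. With $\mu_N:=\E[F(X_1)\mid N]$, this can be rewritten as
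$$
\sum_{i=1}^N\eta_i=N(\mu_N-\E V_1)+(\chi-1)\sum_{i=1}^N(V_i-\E V_1)+o_\P(a_n).
$$
Inserting this into \eqref{e:bridge} gives \eqref{e:comparison} with $\mu_N$ in place of $\E[F(X_1)]$.

\emph{The centering.} For $N\ge1$ we have $\mu_N=\sigma_n(N-1)_q/n^q$, where
$$
\sigma_n:=n^q\,\E f_n(X_1,\dots,X_{q+1})=\frac1n\int\E[F(x)]\,\lambda(\mathrm dx)\le C\,\E W_1^r<\infty.
$$
Also $\mu_0=0$. Since $N/n=1+O(n^{-1/2})$ in every $L^s$, it follows that $\E|\mu_N-\sigma_n|=O(n^{-1/2})$. Therefore $N|\mu_N-\E[F(X_1)]|=O_\P(n^{1/2})$, which is $o_\P(a_n)$ as $\ga<2$.
\end{proof}

\subsection{Proof of Theorem \ref{t:star}}\label{sec:proofstar}

We recall the classical limit theorem for sums and maxima \cite{CT,Resnick86}; see also \cite[Section 7.2]{Resnick07}. If $V_1,V_2,\dots$ are i.i.d.~with $\P(V_1>cv)=v^{-\ga}$ for $v\ge1$, and $1<\ga<2$, then
\begin{equation}\label{e:iid}
\frac1{cn^{1/\ga}}\bigg(\sum_{i=1}^{[nt]}(V_i-\E V_1),\ \bigvee_{i=1}^{[nt]}V_i\bigg)_{t\in[0,1]}\Rightarrow(S_\ga,Y_\ga).
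\end{equation}
For $\ga<1$ the same holds without centering and with limit $(\widetilde S_\ga,Y_\ga)$. The variables $V_i=cW_i^r$ are of this form, with a law that does not depend on $n$. They are independent of $N$, and $N/n\to1$ in probability, so $[nt]$ may be replaced by $[Nt]$.

Apply Proposition \ref{p:comparison} to labelled stars rooted at their centers, with $q=r=k-1$ and $c=B_{k,\al}$. Then $F=\mD_{k,n}$, $K=F+L$ and $a_n=a_{k,n}$.

In case $(ii)$, the hypotheses hold by Proposition \ref{p:star}$(i)$. Both coordinates are then uniformly within $o_\P(1)$ of their i.i.d.~counterparts, and the claim follows.

In case $(i)$, Proposition \ref{p:star} gives $\|K(x)\|_p\le Cw_x^r$. If $k\ge3$, then $\|L(x)\|_p=o(w_x^r)$ for every hub, so $\chi=1$. If $k=2$, then $L(x)=\deg x=F(x)$, so $\chi=2$. The map $(f,g)\mapsto\big(f(t)+(\chi-1)tf(1),g(t)\big)_{t\in[0,1]}$ is $J_1$-continuous. Hence Proposition \ref{p:comparison}$(i)$ and \eqref{e:iid} give the stated limits. \qed

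\section{Clique counts}\label{sec:clique}

For $m\ge2$, let $\mC_{m,n}(x)$ be the number of $m$-cliques in $\Pn\cup\{x\}$ whose vertex nearest to $o$ is $x$. For $\bv=(v_1,\dots,v_{m-1})$, define
$$
\mathcal V(\bv):=\mathsf{Leb}\big\{(z_2,\dots,z_{m-1})\in(\R^{d-1})^{m-2}:\ \|z_i-z_j\|\le2(v_iv_j)^{1/(d-1)},\ 1\le i<j\le m-1\big\},
$$
where $z_1:=0$, and where $\mathcal V:=1$ if $m=2$. For $A\in(1,\infty]$, put
$$
c(A):=\frac{c_d}{s_{d-1}^{m-2}}\int_{1<v_1<\dots<v_{m-1}<A}v_1\mathcal V(\bv)\prod_{i=1}^{m-1}\mm_\beta(\mathrm dv_i).
$$
We set $C_{m,\al}:=c(\infty)$ and $b_{m,n}:=C_{m,\al}n^{1/(2\al)}$. The substitution $v_i=e^{(d-1)t_i/2}$ turns $\mm_\beta(\mathrm dv_i)$ into $\al(d-1)e^{-\al(d-1)t_i}\dif t_i$ and shows that $C_{m,\al}$ is the constant of \cite{HOT}. Note also that $C_{2,\al}=B_\al$.

\begin{theorem}\label{t:clique}
If $\frac{2m-3}{2m-2}<\al<1$, then $0<C_{m,\al}<\infty$ and
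$$
\frac1{b_{m,n}}\bigg(\sum_{i=1}^{[Nt]}\mC_{m,n}(X_i)-[Nt]\,\E[\mC_{m,n}(X_1)],\ \bigvee_{i=1}^{[Nt]}\mC_{m,n}(X_i)\bigg)_{t\in[0,1]}\Rightarrow(S_{2\al},Y_{2\al}).
$$
\end{theorem}

As for stars, it suffices to verify the hypotheses of Proposition \ref{p:comparison}. With $\delta:=2-\beta$, the assumption on $\al$ becomes
\begin{equation}\label{e:delta}
0<(m-1)\delta<1.
\end{equation}

\subsection{Moments}

In this section $K(x)$ is the number of all $m$-cliques in $\Pn\cup\{x\}$ that contain $x$.

\begin{proposition}\label{p:clique}
Assume \eqref{e:delta}.

\noindent $(i)$ For each $p\in(1,2)$ we have $\|K(x)\|_p\le Cw_x$.

\noindent $(ii)$ We have $0<C_{m,\al}<\infty$. For every hub, both $\mC_{m,n}(x)/w_x$ and $K(x)/w_x$ converge to $C_{m,\al}$ in $L^1$.
\end{proposition}

\begin{proof}
Write $w:=w_x$.

\medskip
\noindent\underline{\emph{Proof of $(i)$}}: Let $\deg^+y$ count the neighbors of $y$ in $\Pn$ that are heavier than $y$. By \eqref{e:nbr}, it is Poisson with mean at most $Cw_y^\delta$. Sorting the cliques by their lightest vertex gives
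$$
K(x)\le(\deg^+x)^{m-1}+\sum_{y\in\Pn\cap E}(\deg^+y)^{m-2},\qquad E:=\{y:y\adj x,\ w_y<w\}.
$$
The first term has $L^p$ norm at most $Cw^{(m-1)\delta}\le Cw$. For the second, apply Lemma \ref{l:local} with $h(y)=w_y^\delta$ and $j=m-2$. By \eqref{e:delta} we have $j\delta<\beta-1$, so \eqref{e:nbr} gives $\int_Eh^j\dif\lambda\le Cw$. Since $h^j\le w$ on $E$, also $\int_Eh^{jp}\dif\lambda\le Cw^p$. This proves $(i)$.

\medskip
\noindent\underline{\emph{Proof of $(ii)$}}: Let $K_A(x)$ count the cliques containing $x$ whose other vertices all have weight below $A$. Thus $K_\infty=K$. We first show that, for every hub,
\begin{equation}\label{e:mean}
\E[K_A(x)]/w\to c(A),\qquad A\in(1,\infty].
\end{equation}
Take points $y_1,\dots,y_{m-1}$ with weights $v_1<\dots<v_{m-1}$ and independent uniform directions. Let $Q_n(\bv)$ be the probability that they form a clique together with $x$. By the Mecke formula,
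$$
\frac{\E[K_A(x)]}w=\int_{1<v_1<\dots<v_{m-1}<A}\frac{n^{m-1}Q_n(\bv)}w\prod_{i=1}^{m-1}\mm_\beta(\mathrm dv_i).
$$
The edges at $y_1$ are present independently, so by \eqref{e:p} the integrand is at most $Cv_1^{m-1}v_2\cdots v_{m-1}$. Integrating this bound over $v_2,\dots,v_{m-1}>v_1$ leaves $C\int_1^\infty v_1^{(m-1)\delta-2}\dif v_1$, which is finite by \eqref{e:delta}. It therefore suffices to find the limit of the integrand for fixed $\bv$.

Let $\tau_n$ be the threshold of Lemma \ref{l:geometry}, and let $H$ be the event that $y_1,\dots,y_{m-1}$ form a clique. By rotation invariance, $H$ is independent of $\theta_{y_1}$. On $H$, all the directions $\theta_{y_i}$ lie within $O(n^{-1/(d-1)})$ of $\theta_{y_1}$. Projecting this cap onto the tangent space at $\theta_{y_1}$ changes distances and areas by factors $1+o(1)$. After dilation by $n^{1/(d-1)}$, \eqref{e:tau} gives
$$
n^{m-2}\,\P(H)\to s_{d-1}^{-(m-2)}\mathcal V(\bv).
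$$
Now fix $\vep\in(0,1)$. For large $n$ and all $i\ge2$, \eqref{e:tau} also gives $\tau_n(v_1,v_i)\le\vep\tau_n(w,v_1)$ and $\tau_n(w,v_1)\le\tau_n(w,v_i)$. By the triangle inequality,
$$
\P(H)\,\P\big(\|\theta_{y_1}-\theta_x\|\le(1-\vep)\tau_n(w,v_1)\big)\le Q_n(\bv)\le\P(H)\,p_n(w,v_1).
$$
The second factor on the left is asymptotic to $(1-\vep)^{d-1}c_dwv_1/n$. Letting $\vep\downarrow0$, we see that the integrand converges to $c_ds_{d-1}^{-(m-2)}v_1\mathcal V(\bv)$. This proves \eqref{e:mean}, and also $0<c(\infty)<\infty$.

Next let $A<\infty$. The Poincar\'e inequality \cite[Theorem 18.7]{LP} states that a square integrable functional $G$ satisfies
$$
\operatorname{Var}G(\Pn)\le\int\E\big[(G(\Pn\cup\{y\})-G(\Pn))^2\big]\lambda(\mathrm dy).
$$
Adding $y$ changes $K_A(x)$ by at most $(\deg y)^{m-2}\one\{y\adj x,\ w_y<A\}$. By \eqref{e:nbr}, it follows that $\operatorname{Var}K_A(x)\le C_Aw$. Together with \eqref{e:mean}, this shows that $K_A(x)/w\to c(A)$ in $L^1$.

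Finally, $K_A(x)\le\mC_{m,n}(x)\le K(x)$ once $w>A$, and $\E[K(x)-K_A(x)]/w\to c(\infty)-c(A)$. So both variables in $(ii)$ are asymptotically within $2(c(\infty)-c(A))$ of $c(\infty)$ in $L^1$. Let $A\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{t:clique}}

Let a copy be an $m$-clique listed in order of decreasing weight. Weights are almost surely distinct, so $F=\mC_{m,n}$, and $K$ is the count used above. Proposition \ref{p:clique} verifies the hypotheses of Proposition \ref{p:comparison}$(i)$ with $r=1$, $c=C_{m,\al}$, $\chi=1$ and any $p\in(\beta,2)$. The theorem now follows from \eqref{e:iid}. \qed

\section{Limit theorem for the global clustering coefficient}\label{sec:cc}

Stars and cliques have been approximated in terms of the same weights, so their joint limit needs no further estimates. Let
$$
\mathsf{CC}_n:=\frac{3\sum_{i\le N}\mC_{3,n}(X_i)}{\sum_{i\le N}\mD_{3,n}(X_i)}.
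$$

\begin{theorem}
If $\frac34<\al<1$, then
$$
\frac{B_{3,\al}}{C_{3,\al}}\,n^{1/(2\al)}\bigg(\mathsf{CC}_n-\frac{3N\,\E[\mC_{3,n}(X_1)]}{\sum_{i\le N}\mD_{3,n}(X_i)}\bigg)\Rightarrow\frac{3S_{2\al}(1)}{\widetilde S_\al(1)},
$$
where the pair $(\widetilde S_\al(1),S_{2\al}(1))$ has the characteristic function
$$
(v_1,v_2)\mapsto\exp\int_0^\infty\big(e^{i(v_1y+v_2\sqrt y)}-1-iv_2\sqrt y\big)\,\mm_\al(\mathrm dy).
$$
\end{theorem}

\begin{proof}
Use Proposition \ref{p:comparison}$(ii)$ for $\mD_{3,n}$ and Proposition \ref{p:comparison}$(i)$ for $\mC_{3,n}$, and note that $N-n=o_\P(n^{1/\beta})$. Up to an error $o_\P(1)$, the pair
$$
\Big(a_{3,n}^{-1}\sum_{i\le N}\mD_{3,n}(X_i),\ b_{3,n}^{-1}\sum_{i\le N}\big(\mC_{3,n}(X_i)-\E[\mC_{3,n}(X_1)]\big)\Big)
$$
equals $\big(n^{-2/\beta}\sum_{i\le N}W_i^2,\ n^{-1/\beta}(\sum_{i\le N}W_i-n\E W_1)\big)$. The latter is a shifted compound Poisson vector with characteristic function
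$$
\exp\int_{n^{-1/\beta}}^\infty\big(e^{i(v_1z^2+v_2z)}-1-iv_2z\big)\,\mm_\beta(\mathrm dz).
$$
The integrand is $O(z^2\wedge z)$ and $1<\beta<2$, so the integral converges as $n\to\infty$. The substitution $y=z^2$ identifies the limit. Since $\widetilde S_\al(1)>0$ almost surely, we may pass to the ratio.
\end{proof}

\section{Appendix}

\subsection{The connection rule}

Estimates of the following kind are standard; compare \cite[Lemmas 1, 3 and 4]{OY}.

\begin{lemma}\label{l:geometry}
There are numbers $\tau_n(w,v)$ such that distinct points $x,y$ are adjacent if and only if $\|\theta_x-\theta_y\|\le\tau_n(w_x,w_y)$. They satisfy
\begin{equation}\label{e:tau}
\tau_n(w,v)\le C\Big(\frac{wv}n\Big)^{\frac1{d-1}}\quad\text{always},\qquad\tau_n(w,v)\sim2\Big(\frac{wv}n\Big)^{\frac1{d-1}}\quad\text{if }wv=o(n).
\end{equation}
Moreover, \eqref{e:p} holds.
\end{lemma}

\begin{proof}
Write $R:=R_n$, and let $\rho,\rho'$ be the radii corresponding to the weights $w,v$. From $\sinh(s+t)\ge e^t\sinh s$ we get $I(R)\ge e^{\al(d-1)(R-\rho)}I(\rho)$, that is,
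\begin{equation}\label{e:weight}
e^{R-\rho}\le w^{2/(d-1)}.
\end{equation}
As $e^R=n^{2/(d-1)}$, the condition $w=o(n)$ forces $\rho\to\infty$. The two sides of \eqref{e:weight} are then asymptotically equal, because $I(\rho)e^{-\al(d-1)\rho}$ has a positive finite limit. The same applies to $v$ and $\rho'$.

The hyperbolic law of cosines says that
$$
\cosh d_H(x,y)=\cosh(\rho-\rho')+\tfrac12\sinh\rho\,\sinh\rho'\,\|\theta_x-\theta_y\|^2 .
$$
We may thus take
$$
\tau_n(w,v)^2:=4\wedge\frac{2(\cosh R-\cosh(\rho-\rho'))}{\sinh\rho\,\sinh\rho'}.
$$
This is at most $Ce^{R-\rho-\rho'}$: use the fraction if $\rho\wedge\rho'\ge1$, and the bound $4$ otherwise. If $wv=o(n)$, then $R-|\rho-\rho'|\ge\rho\wedge\rho'\to\infty$, so the fraction is asymptotic to $4e^{R-\rho-\rho'}$, which tends to $0$. Both parts of \eqref{e:tau} now follow from \eqref{e:weight} and its asymptotic form.

A spherical cap of chordal radius $t$ has normalized area at most $Ct^{d-1}$, and asymptotic to $\xi_{d-1}t^{d-1}/s_{d-1}$ as $t\downarrow0$. This gives \eqref{e:p}.
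\end{proof}

\subsection{Three inequalities}

The first inequality is a special case, up to the constant, of known bounds of von Bahr--Esseen type \cite{vBE,Pinelis}. The second rests on the martingale for sampling without replacement used by Serfling \cite{Serfling}. We include the proofs.

\begin{lemma}\label{l:ES}
Let $\phi$ be given by \eqref{e:phi}. Let $T,T_1,\dots,T_N$ be integrable functions of independent variables $X_1,\dots,X_N$, where $N$ is fixed and $T_i$ does not depend on $X_i$. Then
$$
\E\,\phi(T-\E T)\le8\sum_{i=1}^N\E\,\phi(T-T_i).
$$
\end{lemma}

\begin{proof}
We have $|\phi'(s+t)-\phi'(s)|\le2|t|\wedge4\le2\phi'(|t|)$. Integrating in $t$ gives
$$
\phi(s+t)\le\phi(s)+\phi'(s)t+2\phi(t).
$$
Let $\E_i$ denote conditional expectation given $X_1,\dots,X_i$, and put $\Delta_i:=\E_iT-\E_{i-1}T$. Apply the last inequality with $s=\Delta_1+\dots+\Delta_{i-1}$ and $t=\Delta_i$. The linear term has mean zero, so $\E\,\phi(T-\E T)\le2\sum_i\E\,\phi(\Delta_i)$.

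Next, $\Delta_i=\E_i[T-T_i]-\E_{i-1}[T-T_i]$. The function $\phi$ is even and convex with $\phi(2s)\le4\phi(s)$, so $\phi(s-t)\le2\phi(s)+2\phi(t)$. Jensen's inequality then gives $\E\,\phi(\Delta_i)\le4\,\E\,\phi(T-T_i)$.
\end{proof}

\begin{lemma}\label{l:bridge}
Let $z_1,\dots,z_N$ be real numbers with average $\bar z$, let $\pi$ be a uniformly random permutation, and put $B_j:=\sum_{i\le j}(z_{\pi(i)}-\bar z)$. Then $\E\max_{j\le N}B_j^2\le16\sum_iz_i^2$.
\end{lemma}

\begin{proof}
Given $\pi(1),\dots,\pi(j)$, the next summand has mean $-B_j/(N-j)$. Hence $B_j/(N-j)$, $j<N$, is a martingale. With $h:=[N/2]$, Doob's inequality gives
$$
\E\max_{j\le h}B_j^2\le\frac{4N^2}{(N-h)^2}\,\E B_h^2\le16\,\E B_h^2\le8\sum_iz_i^2 ,
$$
where the last step uses that the summands are negatively correlated. The indices $j>h$ obey the same bound, since $(B_{N-j})_j$ and $(-B_j)_j$ have the same law.
\end{proof}

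\begin{lemma}\label{l:local}
Let $1<p<2$ and $j\ge0$, and let $h\ge1$ be measurable. Suppose that $M(y)$ counts the points of $\Pn\setminus\{y\}$ in a deterministic set $A_y$, depending measurably on $y$, with $\lambda(A_y)\le C_0h(y)$. Then, for every measurable set $E$,
$$
\E\Big(\sum_{y\in\Pn\cap E}M(y)^j\Big)^p\le C\Big(\int_Eh^j\dif\lambda\Big)^p+C\int_Eh^{jp}\dif\lambda ,
$$
where $C$ depends only on $p$, $j$ and $C_0$.
\end{lemma}

\begin{proof}
Put $H:=\sum_{y\in\Pn\cap E}h(y)^j$ and $U(y):=(M(y)/h(y))^{jp}$. Each moment of $U(y)$ is bounded uniformly in $y$. By H\"older's inequality, the $p$th power of the sum is at most $H^{p-1}\sum_{y\in\Pn\cap E}h(y)^jU(y)$. By the Mecke formula, the expectation of this bound is
$$
\int_Eh(y)^j\,\E\big[(H+h(y)^j)^{p-1}U(y)\big]\lambda(\mathrm dy)\le C\int_Eh(y)^j\big(\E H+h(y)^j\big)^{p-1}\lambda(\mathrm dy),
$$
where we used H\"older's inequality with exponents $1/(p-1)$ and $1/(2-p)$. To finish, note that $(s+t)^{p-1}\le s^{p-1}+t^{p-1}$ and $\E H=\int_Eh^j\dif\lambda$.
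\end{proof}

\end{document}
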